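\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}

\begin{document}

\title{A short proof of the generalized injectivity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casselman and Shahidi conjectured that, for a quasi-split reductive $p$-adic group, the generic
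constituent of a standard representation lies in its socle. Solleveld proved this with graded
Hecke algebras and perverse sheaves. We give a short proof that stays with the $p$-adic group.
Intertwining operators of corank one turn the problem into a question about divided differences
of one explicit polynomial, which is settled by a Chern class and an $\mf{sl}_2$-triple.

The same argument treats simply generic Bernstein blocks with equal parameters, for arbitrary
reductive $p$-adic groups. There the statement holds precisely when it holds in corank one.
An example shows that it can fail in corank one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be the group of rational points of a connected reductive group over a non-archimedean
local field $F$ of any characteristic. Representations are smooth and complex, and $I_P^G$ denotes
normalized parabolic induction. A standard representation of $G$ is one of the form
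$I_P^G (\tau_\nu)$, where $\tau$ is an irreducible tempered representation of a Levi factor of $P$
and $\tau_\nu$ is its twist by a positive-valued character $\nu$ in the open chamber of $P$.

We fix the unipotent radical $U$ of a minimal parabolic subgroup and a nondegenerate character
$\xi$ of $U$. We write $\Wh (V)$ for the largest quotient of $V$ on which $U$ acts by $\xi$.
Then $V$ is generic if $\Wh (V) \neq 0$, and simply generic if $\dim \Wh (V) = 1$.
Our aim is a short proof of the following result.

\begin{thmintro}\label{thm:A}
\textup{(Generalized injectivity, see Section \ref{sec:standard})} \\
If $G$ is quasi-split, then every generic irreducible subquotient of a standard representation
of $G$ is a subrepresentation of it.
\end{thmintro}

\textbf{Earlier work}\\
Theorem \ref{thm:A} was conjectured by Casselman and Shahidi \cite{CaSh}, who proved it for
supercuspidal $\tau$. Hanzer \cite{Han} treated classical groups, and Dijols \cite{Dij} all groups
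without exceptional factors. The general case is due to Solleveld \cite[Theorem D.b]{Sol2}.
His proof passes from $G$ to extended affine Hecke algebras, then to graded Hecke algebras, and then
to equivariant perverse sheaves. It uses the geometric classification of irreducible and standard
modules, the Springer correspondence and an analysis of stalks of intersection cohomology complexes.

The other half of his main theorem, \cite[Theorem D.a]{Sol2}, makes the same assertion for
certain Bernstein blocks of groups that need not be quasi-split. That half is not true exactly as
stated. Our argument proves it for every block in which it is true.

\begin{thmintro}\label{thm:B}
\textup{(see Section \ref{sec:nonqs})} \\
Let $\omega$ be a simply generic irreducible supercuspidal representation of a Levi subgroup $L$ of
$G$. Suppose that the affine Hecke algebra of $\mf s = [L,\omega]$ has equal parameters.
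\enuma{
\item The following are equivalent.
\begin{itemize}
\item[(i)] Every generic irreducible subquotient of a standard representation in
$\Rep (G)^{\mf s}$ is a subrepresentation of it.
\item[(ii)] Let $L' \subset G$ be a Levi subgroup in which $L$ has corank one. If a standard
$L'$-representation induced from an unramified twist of $\omega$ is reducible, then its
Langlands quotient is not generic.
\end{itemize}
\item The non-quasi-split unitary group in six variables for the unramified quadratic extension of
$\Q_3$ has such a block in which \textup{(i)} and \textup{(ii)} fail.
}
\end{thmintro}

In \cite{Sol2}, property (ii) is part of the input. It is contained in the assertion, quoted in
\cite[Theorem 6.3]{Sol2} from \cite[Theorem E]{OpSo}, that passing to the Hecke algebra preserves
genericity. So with the same input, Theorem \ref{thm:B}.a yields all of \cite[Theorem D.a]{Sol2}.
Theorem \ref{thm:B}.b shows that this input can fail when $G$ is not quasi-split.
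The quasi-split case is not affected.\\

\textbf{The method}\\
A standard representation embeds in some $I_Q^G (\omega_\lambda)$, with $\omega$ unitary
supercuspidal and $\lambda$ real. That representation has only one generic constituent
$\pi_\lambda$, so it suffices to embed $\pi_\lambda$ in it as well. The reducibility points of
$\omega$ in corank one define a root system, and hence a complex reductive Lie algebra $\mf g$.
The element $\lambda$ gives a grading $\mf g = \bigoplus_i \mf g_i$, and $Q$ gives the nilradical
$\mf n_Q$ of a Borel subalgebra.

\begin{thmintro}\label{thm:C}
\textup{(see Theorem \ref{thm:criterion})} \\
Let $G$ be quasi-split and $\omega$ generic. If some $y \in \mf g_1 \cap \mf n_Q$ satisfies
$[\mf g_0,y] + (\mf g_1 \cap \mf n_Q) = \mf g_1$, then $\pi_\lambda$ embeds in
$I_Q^G (\omega_\lambda)$.
\end{thmintro}

We prove this in Sections \ref{sec:ideals} and \ref{sec:chern}. Theorem \ref{thm:A} follows by
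applying it twice, once to $\tau$ and once to $G$. We use no modules over Hecke algebras, no
sheaves, no Clifford theory and no classification of discrete series. Apart from general theory,
the proof rests on two facts about supercuspidal representations on which \cite{Sol2} relies too:
the corank one case \cite{Shah}, and the possible ratios of two reducibility points, determined
case by case in \cite{HeOp}. Both are recalled in Section \ref{sec:corank}.

Several of the ideas have been used before. Reeder \cite{Ree1,Ree2} studied the generic constituents
of unramified principal series by means of Chern classes on flag manifolds and the prehomogeneous
space $\mf g_1$, and Theorem \ref{thm:C} is modelled on his work. The strategy of embedding two
representations in one induced representation appears in \cite{Han,Dij}. For dominant $\lambda$,
see \cite[Proposition 2.5]{HeOp} and \cite[Theorem F]{OpSo}. The operator $D$ in Lemma
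\ref{lem:walls} is a local version of constructions in \cite{Hei2,Sol1}, and Lie algebras like
$\mf g$ are attached to $\mu$-functions in \cite{Hei1}. That the open orbit in $\mf g_1$ explains
generalized injectivity is the guiding idea of \cite{Sol2}.

\section{Intertwining operators in corank one}
\label{sec:corank}

This section collects known results. The functor $\Wh$ is exact. For a parabolic subgroup $P$ with
Levi factor $M$, the functor $\Wh \circ I_P^G$ on smooth $M$-representations is isomorphic to the
analogue of $\Wh$ for a suitable pair $(U_M,\xi_M)$ in $M$. This is Rodier's heredity theorem, see
\cite{Rod} and \cite[Theorem 2.2]{BuHe}. Accordingly, we call an $M$-representation of finite length
(simply) generic if its parabolic induction is so. That does not depend on $P$, and it is preserved
by unramified twists.

Put $\mf a_M^* = X^* (M) \otimes \R$. An element $x$ of its complexification defines an unramified
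character $\chi_x$ of $M$, and we write $\sigma_x = \sigma \otimes \chi_x$. We fix a Levi subgroup
$L$ and an irreducible unitary supercuspidal representation $\omega$ of $L$. We abbreviate
\[
\mf t_\R = \mf a_L^* , \qquad \mf t = \mf t_\R \otimes_\R \C ,
\]
and we give $\mf t_\R$ the inner product that comes from a Weyl-invariant one for a minimal Levi
subgroup. The \emph{walls} in $\mf t_\R$ are the hyperplanes $\mf a_{L'}^*$, for the Levi subgroups
$L'$ in which $L$ has corank one. They divide $\mf t_\R$ into chambers $\mc C_Q$, indexed by the set
$\mc P (L)$ of parabolic subgroups $Q$ with Levi factor $L$. The opposite parabolic subgroup
$\bar Q$ has chamber $-\mc C_Q$.

For $\lambda \in \mf t_\R$ and an irreducible $G$-representation $\pi$:
\begin{equation}\label{eq:subquot}
\pi \text{ embeds in } I_Q^G (\omega_\lambda) \quad \Longleftrightarrow \quad
\pi \text{ is a quotient of } I_{\bar Q}^G (\omega_\lambda) .
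\end{equation}
Indeed, a supercuspidal constituent of a representation of finite length is both a
subrepresentation and a quotient. So by the two adjointness theorems, both sides say that
$\omega_\lambda$ is a constituent of the Jacquet module of $\pi$ along $Q$. If $\pi$ has cuspidal
support $(L,\omega_\lambda)$, then this holds for at least one $Q \in \mc P (L)$. See
\cite[Chapter VI]{Ren} for these facts.

Suppose that the chambers of $Q,Q' \in \mc P (L)$ are adjacent along $\mf a_{L'}^*$. The standard
intertwining operator
\[
J_{Q'|Q}(x) : I_Q^G (\omega_x) \to I_{Q'}^G (\omega_x)
\]
is induced from the corresponding operator for $L'$, and is meromorphic in $x \in \mf t$. The product
$J_{Q|Q'}(x) J_{Q'|Q}(x)$ is a scalar $\mu^{L'}(x)^{-1}$. The next theorem is mainly due to
Harish-Chandra and Silberger. In it $q_F$ is the cardinality of the residue field.

\begin{thm}\label{thm:HC}
\textup{\cite[\S IV]{Wal}, \cite[1.2--1.8]{Hei2}, \cite[\S 3]{Sol1}}
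\enuma{
\item The walls with nonconstant $\mu^{L'}$ are the kernels of the elements $\beta$ of a reduced root
system $\Sigma \subset \mf t_\R^*$. For such a wall there are $c_\beta \in \C$ with $|c_\beta| = 1$
and real numbers $q_\beta > 1$, $q_{\beta *} \geq 1$, such that $\mu^{L'}(x)$ is a constant times
\[
\prod_{\epsilon = \pm 1} \frac{(1 - X^\epsilon)(1 + X^\epsilon)}
{(1 - q_\beta^{-1} X^\epsilon)(1 + q_{\beta *}^{-1} X^\epsilon)} ,
\qquad X = c_\beta \, q_F^{\beta (x)} .
\]
\item The poles of $J_{Q'|Q}$ are simple and lie at the zeros of $\mu^{L'}$. If $x$ is a pole of
$\mu^{L'}$, then $I_{Q \cap L'}^{L'}(\omega_x)$ is reducible.
\item If $\mu^{L'}(0) = 0$, then $I_{Q \cap L'}^{L'}(\omega)$ is irreducible and there is an
$n \in N_{L'}(L)$ with $n Q' n^{-1} = Q$ and $n \cdot \omega \cong \omega$. It acts on $\mf t_\R$
as the orthogonal reflection in $\mf a_{L'}^*$.
}
\end{thm}

The affine Hecke algebra of $[L,\omega]$ has root system $\Sigma$ and parameters
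$q_\beta q_{\beta *}^{\pm 1}$. If it has equal parameters, then $q_{\beta *} = 1$ and $q_\beta$ is
constant on each irreducible component of $\Sigma$. We need nothing else about this algebra.

Define $k_\beta$ as $\log_{q_F} (q_\beta)$ if $c_\beta = 1$, as $\log_{q_F} (q_{\beta *})$ if
$c_\beta = -1$, and as 0 otherwise. Put
\[
\Sigma_\omega = \{ \beta \in \Sigma : k_\beta \neq 0 \} , \qquad
R = \{ \beta / k_\beta : \beta \in \Sigma_\omega \} .
\]
On a neighbourhood of $\mf t_\R$ in $\mf t$, Theorem \ref{thm:HC} leaves two possibilities.
If the wall is not the kernel of an element of $R$, then $J_{Q'|Q}$ is holomorphic and invertible.
If the wall is $\ker \alpha$ with $\alpha \in R$, then $\alpha J_{Q'|Q}$ and $\alpha J_{Q|Q'}$ are
holomorphic and
\begin{equation}\label{eq:product}
(\alpha J_{Q|Q'}) (\alpha J_{Q'|Q}) = (1 - \alpha^2) \cdot
(\text{a holomorphic function without zeros}) .
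\end{equation}
In the second case Theorem \ref{thm:HC}.c applies, and we denote the reflection by $s_\alpha$.
Since $n$ fixes $\omega$, it permutes the functions $\mu^{L'}$ up to constants. Hence $s_\alpha$
preserves $R$, and $\Sigma_\omega$ is a root subsystem of $\Sigma$.

\begin{cond}\label{cond}
\begin{enumerate}[(i)]
\item $\omega$ is simply generic.
\item $R$ is a (crystallographic) root system.
\item Let $Q,Q'$ be adjacent along $\ker \alpha = \mf a_{L'}^*$, where $\alpha \in R$ is positive on
$\mc C_Q$. If $\lambda \in \mf t_\R$ and $\alpha (\lambda) = 1$, then the Langlands quotient of
$I_{Q \cap L'}^{L'}(\omega_\lambda)$ is not generic.
\end{enumerate}
\end{cond}

The image of $J_{Q'|Q}(\lambda)$ is induced from this Langlands quotient, so (iii) says that
$\Wh (J_{Q'|Q}(\lambda)) = 0$. Condition \ref{cond} passes from $G$ to any Levi subgroup
$M \supset L$, with $R$ replaced by $R_M = \{ \alpha \in R : \alpha (\mf a_M^*) = 0 \}$.

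\begin{lem}\label{lem:cond}
\enuma{
\item If $G$ is quasi-split and $\omega$ is generic, then Condition \ref{cond} holds.
\item In the case of equal parameters, Condition \ref{cond}.ii holds.
}
\end{lem}
\begin{proof}
(a) Part (i) is the uniqueness of Whittaker models \cite{Rod,Shal}. Part (iii) is
\cite[Theorem 8.1]{Shah}; for positive characteristic see \cite{CHL}. By
\cite[Proposition A.2]{OpSo}, which goes back to \cite[\S 5--6]{HeOp}, on each irreducible
component of $\Sigma_\omega$ the function $k_\beta$ is either constant or proportional to
$(\beta,\beta)$. The corresponding part of $R$ is a multiple of that component or of its dual,
which proves (ii).\\
(b) Here $k_\beta$ is constant on each irreducible component of $\Sigma_\omega$.
\end{proof}

\section{Generic subrepresentations and divided differences}
\label{sec:ideals}

In Sections \ref{sec:ideals}--\ref{sec:standard} we assume Condition \ref{cond}.
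Fix $\lambda \in \mf t_\R$. The representation $I_Q^G (\omega_\lambda)$ has a unique generic
constituent $\pi_\lambda$. It has multiplicity one and does not depend on $Q$. We put
\[
R_i = \{ \alpha \in R : \alpha (\lambda) = i \} ,\qquad
R_Q = \{ \alpha \in R : \alpha > 0 \text{ on } \mc C_Q \} ,\qquad
e_Q = \prod_{\alpha \in R_1 \setminus R_Q} \alpha .
\]
Let $\mc O$ be the ring of germs of holomorphic functions at $0 \in \mf t$, with maximal ideal
$\mf p$. It carries the divided difference operators
\[
\partial_\alpha f = (f - f \circ s_\alpha) / \alpha \qquad \alpha \in R .
\]
We let $l \in L$ act on $\mc O$ as multiplication by $x \mapsto \chi_x (l)$. With
\eqref{eq:subquot} in mind, we define
\[
\Pi_Q = I_{\bar Q}^G (\omega_\lambda \otimes \mc O) .
\]
Its elements are the germs of holomorphic families
$x \mapsto \phi (x) \in I_{\bar Q}^G (\omega_{\lambda + x})$. It is a free $\mc O$-module, and
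$\Pi_Q / \mf p \Pi_Q = I_{\bar Q}^G (\omega_\lambda)$. Unramified characters are trivial on $U_L$,
so by heredity $\Wh (\Pi_Q)$ is free of rank one over $\mc O$. We choose a generator and identify
$\Wh (\Pi_Q)$ with $\mc O$.

We give $\Pi_Q$ the $\mf p$-adic topology and $\pi_\lambda$ the discrete topology. Let
$K_Q \subset \Pi_Q$ be the common kernel of all continuous $G$-homomorphisms
$\Pi_Q \to \pi_\lambda$, and put
\[
\mf i_Q = \Wh (K_Q) \subset \mc O .
\]
Every continuous $G$-homomorphism $T : \Pi_Q \to \Pi_{Q'}$, whether $\mc O$-linear or not, maps
$K_Q$ into $K_{Q'}$. Hence
\begin{equation}\label{eq:functorial}
\Wh (T) (\mf i_Q) \subset \mf i_{Q'} .
\end{equation}
Taking for $T$ the multiplication by an element of $\mc O$, we see that $\mf i_Q$ is an ideal.

\begin{lem}\label{lem:proper}
$\pi_\lambda$ embeds in $I_Q^G (\omega_\lambda)$ if and only if $\mf i_Q \neq \mc O$.
\end{lem}
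\begin{proof}
If $\pi_\lambda$ embeds, then \eqref{eq:subquot} gives a continuous surjection
$\Pi_Q \to \pi_\lambda$. The induced surjection $\mc O \to \Wh (\pi_\lambda) \neq 0$ kills $\mf i_Q$.

If $\mf i_Q \neq \mc O$, then there is a nonzero continuous $G$-homomorphism
$T : \Pi_Q \to \pi_\lambda$. Take $j \geq 0$ maximal with $T (\mf p^j \Pi_Q) \neq 0$. Then
$\pi_\lambda$ is a quotient of $\mf p^j \Pi_Q / \mf p^{j+1} \Pi_Q$, which is a direct sum of copies
of $I_{\bar Q}^G (\omega_\lambda)$. Now apply \eqref{eq:subquot}.
\end{proof}

\begin{lem}\label{lem:walls}
Let $Q,Q' \in \mc P (L)$ be adjacent along the wall $H = \mf a_{L'}^*$.
\enuma{
\item If $H$ is not the kernel of an element of $R_1$, then $\mf i_Q = \mf i_{Q'}$.
\item If $H = \ker \alpha$ with $\alpha \in R_1 \cap R_Q$, then
$\alpha \, \mf i_{Q'} \subset \mf i_Q \subset \mf i_{Q'}$.
\item If $H = \ker \alpha$ with $\alpha \in R_0$, then $\partial_\alpha (\mf i_Q) \subset \mf i_Q$.
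}
\end{lem}
\begin{proof}
Write $J(x) = J_{\bar Q' | \bar Q}(\lambda + x)$ and $J'(x) = J_{\bar Q | \bar Q'}(\lambda + x)$.\\
(a) If $H$ is not the kernel of an element of $R$, then $J(x)$ is holomorphic and invertible at
$x = 0$. If $H = \ker \alpha$ with $\alpha \in R$, then $\alpha (\lambda) \neq \pm 1$, and by
\eqref{eq:product} the same holds for $\alpha (\lambda + x) J(x)$. In both cases we get an
$\mc O$-linear $G$-isomorphism $\Pi_Q \to \Pi_{Q'}$. Apply \eqref{eq:functorial} to it and to its
inverse.\\
(b) Both operators are holomorphic at 0, so they define $\mc O$-linear maps $J : \Pi_Q \to \Pi_{Q'}$
and $J' : \Pi_{Q'} \to \Pi_Q$. Then $\Wh (J)$ and $\Wh (J')$ are the multiplications by certain
$a,a' \in \mc O$, and $a a' \in \alpha \mc O^\times$ by \eqref{eq:product}. As $\alpha$ is positive
on the chamber of $\bar Q'$, Condition \ref{cond}.iii says that $a'(0) = 0$. Since $\alpha$ vanishes
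only to first order, $a \in \mc O^\times$ and $a' \in \alpha \mc O^\times$. Now apply
\eqref{eq:functorial}.\\
(c) Write $s = s_\alpha$, so that $s \lambda = \lambda$. By \eqref{eq:product}, $\alpha (x) J(x)$ is
holomorphic and invertible at 0. Take $n$ as in Theorem \ref{thm:HC}.c. We compose $\alpha (x) J(x)$
with left translation by $n$ and with a fixed isomorphism $n \cdot \omega \cong \omega$. This gives a
holomorphic family of isomorphisms
\[
A(x) : I_{\bar Q}^G (\omega_{\lambda + x}) \to I_{\bar Q}^G (\omega_{\lambda + s x}) ,
\]
all induced from $L'$. If $\alpha (x) = 0$, then $sx = x$ and
$I_{\bar Q \cap L'}^{L'}(\omega_{\lambda + x})$ is the twist of the irreducible representation
$I_{\bar Q \cap L'}^{L'}(\omega)$ by a character. By Schur's lemma $A(x)$ is a scalar for such $x$.

Define a $G$-automorphism $S$ of $\Pi_Q$ by $(S \phi)(x) = A(sx) \phi (sx)$. It satisfies
$S (f \phi) = (f \circ s) S \phi$ for $f \in \mc O$. Hence there is a $u \in \mc O^\times$ with
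\[
\Wh (S) f = u \cdot (f \circ s) \qquad \text{for all } f \in \mc O .
\]
We just saw that $S$ acts on $\Pi_Q / \alpha \Pi_Q$ as multiplication by an element of
$\mc O / \alpha \mc O$. Applying $\Wh$ shows that this element is the class of $u$. Therefore
\[
D = \alpha^{-1} (1 - u^{-1} S)
\]
is a well-defined $G$-endomorphism of $\Pi_Q$. It maps $\mf p^{j+1} \Pi_Q$ into $\mf p^j \Pi_Q$, so
it is continuous. As $\Wh (D) = \partial_\alpha$, the claim follows from \eqref{eq:functorial}.
\end{proof}

\begin{prop}\label{prop:differences}
Suppose that $\partial_{\alpha_1} \cdots \partial_{\alpha_d} (e_Q)$ is a nonzero constant, for some
$d \geq 0$ and $\alpha_1,\ldots,\alpha_d \in R_0$. Then $\pi_\lambda$ embeds in
$I_Q^G (\omega_\lambda)$.
\end{prop}
\begin{proof}
Call $Q_0 \in \mc P (L)$ dominant if $\lambda$ lies in the closure of $\mc C_{Q_0}$. Then
$R_1 \subset R_{Q_0}$. For any $Q' \in \mc P (L)$, take a minimal gallery from $\mc C_{Q_0}$ to
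$\mc C_{Q'}$. It crosses the kernel of $\alpha \in R_1$ precisely when $\alpha \notin R_{Q'}$, and
then it does so once, starting from the positive side. Parts (a) and (b) of Lemma \ref{lem:walls}
give
\begin{equation}\label{eq:sandwich}
e_{Q'} \, \mf i_{Q'} \subset \mf i_{Q_0} \subset \mf i_{Q'} .
\end{equation}
In particular $\mf i := \mf i_{Q_0}$ is the same for all dominant $Q_0$. Since $\pi_\lambda$ embeds
in some $I_{Q'}^G (\omega_\lambda)$, Lemma \ref{lem:proper} and \eqref{eq:sandwich} show that
$\mf i \neq \mc O$. For $\alpha \in R_0$ the wall $\ker \alpha$ contains $\lambda$, so it bounds a
dominant chamber. By Lemma \ref{lem:walls}.c, $\mf i$ is stable under $\partial_\alpha$.

The hypothesis now implies that $e_Q \notin \mf i$. By \eqref{eq:sandwich} $\mf i_Q \neq \mc O$,
and Lemma \ref{lem:proper} applies.
\end{proof}

\section{A geometric criterion for embeddings}
\label{sec:chern}

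Let $\mf g$ be the complex reductive Lie algebra with Cartan subalgebra $\mf t$, roots $R$ and
reflections $s_\alpha$. It exists by Condition \ref{cond}.ii, and it should not be confused with
the Lie algebra of $G$. Let $\mf g_i$ be the $i$-eigenspace of $\mathrm{ad}(\lambda)$, and let
$\mf n_Q$ be the sum of the root spaces for $R_Q$. Let $\mb G_0$ be the connected centralizer of
$\lambda$ in the adjoint group of $\mf g$. It has root system $R_0$ and it acts on $\mf g_1$.

\begin{thm}\label{thm:criterion}
Put $V = \mf g_1 \cap \mf n_Q$. If $[\mf g_0,y] + V = \mf g_1$ for some $y \in V$, then
$\pi_\lambda$ embeds in $I_Q^G (\omega_\lambda)$.
\end{thm}
\begin{proof}
Let $\mb B_0 \subset \mb G_0$ be the Borel subgroup with roots $R_0 \cap R_Q$. It stabilizes $V$.
On the flag variety $\mb G_0 / \mb B_0$ we have the vector bundle
\[
\mc E = \mb G_0 \times^{\mb B_0} (\mf g_1 / V) ,\qquad \text{of rank } d = |R_1 \setminus R_Q| .
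\]
First we show that its top Chern class $c_d (\mc E)$ is nonzero. Consider the map
\[
p : \mb G_0 \times^{\mb B_0} V \to \mf g_1 ,\qquad p(g,z) = g z .
\]
It is a submersion at $(g,z)$ if and only if $[\mf g_0,z] + V = \mf g_1$. By assumption this holds at
$(1,y)$, so the image of $p$ contains a nonempty open set. By Sard's theorem it contains a regular
value $v$. The section $g \mb B_0 \mapsto (g, g^{-1} v + V)$ of $\mc E$ vanishes where
$g^{-1} v \in V$. This happens somewhere, because $v$ is a value of $p$. At each zero we have
$[\mf g_0, g^{-1} v] + V = \mf g_1$, which means that the section is transverse to the zero section.
So $c_d (\mc E)$ is Poincar\'e dual to a nonempty closed complex submanifold of $\mb G_0 / \mb B_0$.
That submanifold has positive degree in a projective embedding, hence $c_d (\mc E) \neq 0$.

The Schubert varieties span the homology of $\mb G_0 / \mb B_0$, so $c_d (\mc E)$ has nonzero
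integral over some Schubert variety $X_w$ of dimension $d$. The bundle $\mc E$ is filtered by the
line bundles for the roots in $R_1 \setminus R_Q$. Thus $c_d (\mc E)$ is the image of the polynomial
$e_Q$ under Borel's homomorphism to $H^* (\mb G_0 / \mb B_0)$. By \cite[\S 4]{BGG} or \cite{Dem}, the
integral over $X_w$ of the image of a homogeneous polynomial $f$ of degree $d$ is
$\pm \partial_{\alpha_1} \cdots \partial_{\alpha_d} (f)$, where the $\alpha_j \in R_0$ are the simple
roots in a reduced expression for $w$. So the hypothesis of Proposition \ref{prop:differences} holds.
\end{proof}

\section{Application to standard representations}
\label{sec:standard}

We allow $(0,0,0)$ as an $\mf{sl}_2$-triple. We recall from \cite[\S 5.4 and \S 2.4]{KaLu} that
$\mb G_0$ has finitely many orbits on $\mf g_1$, and that every $y \in \mf g_1$ lies in an
$\mf{sl}_2$-triple $(y,h,y')$ with $h \in \mf g_0$.

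\begin{lem}\label{lem:tempered}
Suppose that $\pi_\lambda$ is tempered. Then there are $Q \in \mc P (L)$ and an $\mf{sl}_2$-triple
$(y,2 \lambda,y')$ in $\mf g$, such that $y \in \mf n_Q$ and $\pi_\lambda$ embeds in
$I_Q^G (\omega_\lambda)$.
\end{lem}
\begin{proof}
Take $y$ in the open $\mb G_0$-orbit in $\mf g_1$, so that $[\mf g_0,y] = \mf g_1$. Complete it to a
triple $(y,h,y')$ as above. After conjugation by $\mb G_0$ we may assume that $h \in \mf t$. Then
$h \in \mf t_\R$, because $h$ lies in $[\mf g,\mf g]$ and has integral eigenvalues. The element
$\zeta = h/2 - \lambda$ commutes with $y$. The inner product on $\mf t_\R$ is Weyl-invariant, so it
extends to an invariant bilinear form on $\mf g$, and $(\zeta,h) = ([\zeta,y],y') = 0$. Hence
\begin{equation}\label{eq:zeta}
(\lambda,\zeta) = -(\zeta,\zeta) .
\end{equation}
Choose $Q$ such that the closure of $\mc C_Q$ contains $\zeta + \epsilon \lambda$ for all small
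$\epsilon \geq 0$. Every root that occurs in $y$ takes the value $\epsilon$ at that point, so
$y \in \mf n_Q$. By Theorem \ref{thm:criterion}, $\pi_\lambda$ embeds in $I_Q^G (\omega_\lambda)$.

Thus $\lambda$ is the real part of an exponent of $\pi_\lambda$ along $Q$. Casselman's criterion for
temperedness \cite[Proposition III.2.2]{Wal} says that $\lambda$ has nonnegative inner product with
all elements of the closure of $\mc C_Q$, in particular with $\zeta$. By \eqref{eq:zeta},
$\zeta = 0$.
\end{proof}

\begin{thm}\label{thm:main}
Assume Condition \ref{cond}. Let $P = MN$ be a parabolic subgroup with $M \supset L$, and let
$I_P^G (\tau_\nu)$ be a standard representation such that $\tau$ has cuspidal support
$(L,\omega_\kappa)$, with $\kappa \in \mf t_\R$. Then every generic irreducible subquotient $\pi$ of
$I_P^G (\tau_\nu)$ is a subrepresentation of it.
\end{thm}
\begin{proof}
Put $\lambda = \kappa + \nu$, so that $\pi = \pi_\lambda$. The existence of $\pi$ implies that $\tau$
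is generic, so Lemma \ref{lem:tempered} applies to $M$, $\kappa$ and $\tau$. The Lie algebra for $M$
is the Levi subalgebra $\mf m \subset \mf g$ with roots $R_M$, and it commutes with $\nu$. We obtain
a parabolic subgroup $Q_M$ of $M$, an $\mf{sl}_2$-triple $(y,2 \kappa,y')$ in $\mf m$ with
$y \in \mf n_{Q_M}$, and an embedding $\tau \to I_{Q_M}^M (\omega_\kappa)$. For $Q = Q_M N$ this gives
\[
I_P^G (\tau_\nu) \subset I_Q^G (\omega_\lambda) \qquad \text{and} \qquad y \in \mf g_1 \cap \mf n_Q .
\]
Let $\mf g (a,b)$ be the subspace of $\mf g$ on which $\mathrm{ad}(\kappa)$ acts by $a$ and
$\mathrm{ad}(\nu)$ by $b$. Then
\[
\mf g_1 = \bigoplus\nolimits_{b \in \R} \mf g (1-b,b) .
\]
The summands with $b > 0$ lie in $\mf n_Q$, because $\nu$ lies in the closure of $\mc C_Q$. Suppose
that $b \leq 0$. The $b$-eigenspace of $\mathrm{ad}(\nu)$ is a module for our $\mf{sl}_2$-triple, and
$\mf g (1-b,b)$ is its weight space of weight $2 - 2b > 0$. In a finite dimensional $\mf{sl}_2$-module
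every vector of positive weight lies in the image of the raising operator, so
\[
\mf g (1-b,b) = [\mf g (-b,b), y] \subset [\mf g_0 ,y] .
\]
Hence Theorem \ref{thm:criterion} applies, and $\pi$ embeds in $I_Q^G (\omega_\lambda)$. By
multiplicity one, $\pi$ is not a constituent of $I_Q^G (\omega_\lambda) / I_P^G (\tau_\nu)$.
Therefore the image of $\pi$ lies in $I_P^G (\tau_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\pi$ be a generic irreducible subquotient of a standard representation $I_P^G (\tau_\nu)$. Write
the cuspidal support of $\tau$ as $(L,\omega_\kappa)$, with $\omega$ unitary and $\kappa$ real. As
$\pi$ is a constituent of $I_Q^G (\omega_{\kappa + \nu})$ for $Q \in \mc P (L)$, the representation
$\omega$ is generic. Now apply Lemma \ref{lem:cond}.a and Theorem \ref{thm:main}.
\end{proof}

\section{Groups that are not quasi-split}
\label{sec:nonqs}

We no longer assume Condition \ref{cond}. Nothing in this section is needed for
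Theorem~\ref{thm:A}.

\begin{proof}[Proof of Theorem \ref{thm:B}.a]
We may take $\omega$ unitary. By Theorem \ref{thm:HC}, a standard representation
$I_{Q \cap L'}^{L'}(\omega_\lambda)$ is reducible precisely when $\alpha (\lambda) = 1$ for an
$\alpha \in R$ with kernel $\mf a_{L'}^*$. So (ii) says that Condition \ref{cond}.iii holds for all
unitary unramified twists of $\omega$. If it does, then by Lemma \ref{lem:cond}.b all of Condition
\ref{cond} holds for these twists. Up to conjugation, every standard representation in
$\Rep (G)^{\mf s}$ is as in Theorem \ref{thm:main} for one such twist, and (i) follows.

Conversely, suppose that Condition \ref{cond}.iii fails for such a twist, which we call $\omega$
again, and for certain $\alpha$ and $\lambda$. Adding an element of $\ker \alpha$ to $\lambda$ only
twists the Langlands quotient for $L'$ by a character. So we may assume that $\lambda$ lies in a
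chamber $\mc C_Q$ and that $R_1 = \{\alpha\}$. Then $I_Q^G (\omega_\lambda)$ is standard, and its
Langlands quotient is the image of $J_{\bar Q | Q}(\lambda)$. This operator is a product of operators
for adjacent chambers, one for each wall. The factor for $\ker \alpha$ is not injective, but it is
nonzero on $\Wh$. All the other factors are bijective. Hence the Langlands quotient is generic and
is a proper quotient. If it were also a subrepresentation, then by multiplicity one it would be a
direct summand. That is impossible, because a standard representation has only one irreducible
quotient. So (i) fails.
\end{proof}

For the example, let $F = \Q_3$ and let $E$ be its unramified quadratic extension. For $n = 2,3$ let
$G_n$ be the non-quasi-split unitary group for $E/F$ in $2n$ variables. We fix a line in the
anisotropic kernel of the Hermitian space, with unitary group $U(1)$. For $\xi$ we take the
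nondegenerate character that defines the Bessel models for the pair $(G_n,U(1))$. The compact group
$U(1)$ acts on $\Wh (\pi)$, and
\[
\dim \Wh (\pi) = \sum\nolimits_\chi m(\pi,\chi) .
\]
Here $m(\pi,\chi)$ is the Gan--Gross--Prasad multiplicity, and $\chi$ runs through the characters of
$U(1) \cong E^\times / F^\times$. Let $a(\chi)$ be the conductor exponent of $\chi$ as a character of
$E^\times$. Let $\eta$ be the unramified quadratic character of $E^\times$, and $S_2$ the standard
representation of $SL_2 (\C)$. We write $\varepsilon$ for the root number with respect to a suitable
fixed character of $E/F$. We use the local Langlands correspondence for $G_n$ \cite{Moe,Mok,KMSW}
and the following results.
\begin{enumerate}[(1)]
\item \cite[Th\'eor\`eme 1]{Beu} Let $\varphi = \bigoplus_i \varphi_i$ be a discrete L-parameter,
with irreducible $\varphi_i$. Its L-packet for $G_n$ consists of representations $\pi (\varphi,e)$,
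where the $e_i$ are signs with $\prod_i e_i = -1$. The multiplicity $m(\pi (\varphi,e),\chi)$ is 1 if
$e_i = \varepsilon (\varphi_i \otimes \chi)$ for all $i$, and 0 otherwise.
\item \cite[\S 3]{GGP} For characters $\chi$ of $E^\times / F^\times$ we have
$\varepsilon (\eta \chi) = \pm (-1)^{a(\chi)}$, with a sign that does not depend on $\chi$.
\item \cite{Moe} Let $\sigma$ be a representation of $G_2$ whose L-parameter $\varphi$ is discrete
and is a sum of ramified characters. Then $\sigma$ is supercuspidal. For $s \geq 0$, the parabolic
induction from $E^\times \times G_2$ to $G_3$ of $|\cdot|_E^s \otimes \sigma$ is reducible precisely
at $s = 1/2$, and that of $\eta |\cdot|_E^s \otimes \sigma$ precisely at $s = 0$. In the first case
it has length two, and its irreducible subrepresentation has L-parameter $\varphi \oplus S_2$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:B}.b]
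The only unramified character of $E^\times / F^\times$ is trivial. As
$\mathbb F_9^\times / \mathbb F_3^\times$ has order four, there are exactly three characters
$\theta_1,\theta_2,\theta_3$ with $a(\theta_i) = 1$. Choose $\theta_0$ with $a(\theta_0) = 2$ and put
\[
\varphi = \bigoplus\nolimits_{i=0}^3 \eta \theta_i , \qquad e_i = \varepsilon (\eta \theta_i) .
\]
By (2), $\varepsilon (\varphi) = \prod_i e_i = -1$. So $\sigma = \pi (\varphi,e)$ is a representation
of $G_2$, and by (3) it is supercuspidal. By (1) and (2), $m(\sigma,\chi) = 1$ if and only if
$a(\theta_0 \chi)$ is even and $a(\theta_i \chi)$ is odd for $i = 1,2,3$. This holds for $\chi = 1$
and for no other $\chi$:
\begin{itemize}
\item if $a(\chi) = 1$, then $\theta_i \chi = 1$ for some $i \in \{1,2,3\}$;
\item if $a(\chi) = 2$, then $a(\theta_1 \chi) = 2$;
\item if $a(\chi) \geq 3$, then $a(\theta_0 \chi) = a(\theta_1 \chi)$.
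\end{itemize}
Hence $\sigma$ is simply generic, and $U(1)$ acts trivially on $\Wh (\sigma)$.

Take $G = G_3$, $L = E^\times \times G_2$ and $\omega = 1 \otimes \sigma$. By (3), $\Sigma$ has rank
one, with $q_\beta = 3$ and $q_{\beta *} = 1$. So the Hecke algebra has equal parameters. Let
$\delta$ be the irreducible subrepresentation of the reducible standard representation induced from
$|\cdot|_E^{1/2} \otimes \sigma$. The heredity isomorphism is $U(1)$-equivariant, so
$m(\delta,\chi) = 0$ for $\chi \neq 1$. Since $\varepsilon (S_2) = -1$, we have
$\varepsilon (\varphi \oplus S_2) = 1$, and (1) gives $m(\delta,1) = 0$. Thus $\delta$ is not generic,
and the Langlands quotient is generic. So (ii) fails, and by Theorem \ref{thm:B}.a so does (i).
\end{proof}

\end{document}
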